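\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\calclayout
\setlist{leftmargin=5mm}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dV}{\,\mathsf{dV}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\Ball}{\mathrm{B}}
\newcommand{\Disk}{\mathrm{D}}
\newcommand{\gstd}{g_{\mathrm{std}}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{llarull}{Theorem (Llarull)}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Surjectivity in Llarull's theorem]{Short proofs of the B\"ar--Zeidler theorems on surjectivity in Llarull's theorem}
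\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ar and Zeidler showed that a surjective Lipschitz map with Jacobian at most $1$ from a closed $n$-manifold with $\Ric\ge n-1$ onto $\S^n$ is bi-Lipschitz, and is an isometry if it is $1$-Lipschitz.
They also showed that no such rigidity holds for scalar curvature if $n\ge3$.
We give short proofs of both theorems.
The first is reduced to one homotopy and one count of disjoint balls.
For the second, an explicit conformal factor takes the place of surgery.
\end{abstract}

\maketitle

\section{Introduction}

Write $\S^n$ for the unit sphere with its round metric $\gstd$.
The following extremality property of $\S^n$ was found by Llarull \cite[Theorem~B]{Ll}.

\begin{llarull}
A smooth $1$-Lipschitz map of nonzero degree from a closed connected Riemannian spin manifold of dimension $n\ge2$ with $\scal\ge n(n-1)$ to $\S^n$ is an isometry.
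\end{llarull}

Every map of nonzero degree is onto, which suggests the following question.

\begin{question}
Is it enough to assume that the map is onto?
\end{question}

B\"ar and Zeidler \cite{BZ} settled this with two theorems, and the purpose of this note is to simplify their proofs.
The first theorem concerns Ricci curvature.
For $n=2$ it gives an affirmative answer to the question.

\begin{theorem}[{\cite[Theorem~1]{BZ}}]\label{thm.Ricci}
Suppose that $M$ is a closed connected Riemannian $n$-manifold, $n\ge2$, with $\Ric\ge n-1$, and that $f\colon M\to\S^n$ is Lipschitz, surjective, and satisfies $\lvert\det(\dd f)\rvert\le1$ almost everywhere.

Then $M$ and $\S^n$ are isometric, and $f$ is a bi-Lipschitz homeomorphism.
In case $f$ is $1$-Lipschitz, $f$ itself is an isometry.
\end{theorem}

The area formula and volume comparison show at once that $M$ is round and that $f$ preserves volume and is injective almost everywhere.
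The difficulty is to deduce a lower bound for the distance between the images of \emph{any} two points.
Several methods are available for problems of this kind:
\begin{itemize}[label=$\triangleright$]
\item
for $1$-Lipschitz maps there is the classical Lipschitz-volume rigidity, see \cite[Appendix~C]{BCG} and \cite[Lemma~9.1]{BI};
\item
B\"ar and Zeidler bound the cardinality of the fibers, prove injectivity by adding up local degrees, and then estimate the inverse by comparing tubes around continuous and straight curves \cite[Lemma~3 and Proposition~4]{BZ};
\item
Reshetnyak's theory of quasiregular maps is used in \cite{CHS,St};
\item
Z\"ust obtains local bi-Lipschitz bounds for almost injective maps from slices of currents and maximal function estimates \cite[Proposition~3.1]{Zu};
\item
Meier and Rajala pack balls along a curve to show that volume preserving Lipschitz maps have bounded length distortion on almost every curve \cite[Section~4]{MR}.
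\end{itemize}

Our argument gives injectivity and the Lipschitz bound for the inverse in a single step.
For generic points $x$ and $x'$, the preimage of the segment from $f(x)$ to $f(x')$ meets every distance sphere about $x$ of radius less than $\dist(x,x')$.
If the segment were very short, too many disjoint balls would therefore be mapped into one small ball.
Both ingredients have precedents: \cite{BZ} uses the local degree at points of differentiability and counts balls centered in a fiber, and our count is close to the one in \cite{MR}.
The simplification comes from placing the centers on distance spheres.
They then need not lie on a curve, and no information about exceptional fibers or about continuity of the inverse is required.

The second theorem, applied to $N=\S^n$, answers the question in the negative for $n\ge3$.

\begin{theorem}[{\cite[Theorem~2]{BZ}}]\label{thm.scal}
Suppose that $M$ and $N$ are closed connected $n$-manifolds, $n\ge3$, that $M$ has a metric of positive scalar curvature, and that $g_N$ is an arbitrary Riemannian metric on $N$.

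Then, given $S_0>0$ and $\eps>0$, one can find a metric $g_M$ on $M$ with $\scal_{g_M}\ge S_0$ together with a smooth $\eps$-Lipschitz map of $(M,g_M)$ onto $(N,g_N)$.
\end{theorem}

We keep the idea from \cite{BZ} of sweeping out $N$ by a long thin neck in $M$.
There the neck is an exact cylinder, obtained from the Gromov--Lawson surgery theorem \cite{GL} and then capped off.
A lower bound on the metric of the neck is all that is needed, however, and one explicit conformal change provides both such a neck and its cap.
Conformal constructions of necks go back to Schoen and Yau \cite{SY} and Kobayashi \cite{Ko}.

\section{Proof of Theorem~\ref{thm.Ricci}}

We write $\Ball_r(\cdot)$ for the open $r$-neighborhood of a point or a set, and $V(r)$ for the volume of an open $r$-ball in $\S^n$.
Apart from the fact that $\S^{n-1}$ is not contractible, we use two textbook results.
\begin{itemize}[label=$\triangleright$]
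\item
\emph{Rademacher's theorem and the area formula} \cite[3.1.6, 3.2.3, 3.2.46]{Fe}.
A Lipschitz map $f\colon M\to N$ between closed Riemannian $n$-manifolds is differentiable almost everywhere, and for Borel sets $E\subseteq N$,
\[
\int_{f^{-1}(E)}\lvert\det(\dd f)\rvert\dV=\int_E\#f^{-1}(y)\dV(y).
\]
\item
\emph{Bishop--Gromov comparison} \cite[Theorems~4.19 and~4.20]{GHL}.
A closed connected $n$-manifold with $\Ric\ge n-1$ has volume at most $\vol(\S^n)$, and equality forces it to be isometric to $\S^n$.
Also, $V(\lambda r)\le\lambda^nV(r)$ for $\lambda\ge1$ and $r>0$.
\end{itemize}

Given a continuous map $f\colon\S^n\to\S^n$, we call a point $x$ \emph{good} if $f^{-1}(f(x))=\{x\}$ and $f$ is differentiable at $x$ with invertible differential.

\begin{lemma}\label{lem.spheres}
Let $x\ne x'$ be good points and let $\gamma$ be a shortest geodesic segment from $f(x)$ to $f(x')$.

Then for each $s$ with $0\le s<\dist(x,x')$ there is a point $z$ with $\dist(x,z)=s$ and $f(z)\in\gamma$.
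\end{lemma}

\begin{proof}
For $s=0$ take $z=x$.
By stereographic projection from $f(x')$ followed by a translation, we identify $\S^n\setminus\{f(x')\}$ with $\R^n$ so that $f(x)=0$.
This turns $\gamma\setminus\{f(x')\}$ into a closed ray $R$ issuing from $0$.
For unit vectors $v\in T_x\S^n$ put
\[
h_0(v)=\dd_xf(v),\qquad h_s(v)=\tfrac1s\,f(\exp_x(sv))\quad\text{for }0<s<\dist(x,x').
\]
In the second formula $\exp_x(sv)$ is different from $x$ and $x'$.
Since these two points are good, all $h_s$ take values in $\R^n\setminus\{0\}$, and $h_s\to h_0$ uniformly as $s\to0$.
Thus each $h_s$ is homotopic to $h_0$ as a map $\S^{n-1}\to\R^n\setminus\{0\}$.
As the restriction of a linear isomorphism, $h_0$ is a homotopy equivalence, so $h_s$ is not null-homotopic.
But the subset $\R^n\setminus R$ of $\R^n\setminus\{0\}$ is star-shaped, hence contractible.
Therefore $h_s(v)\in R$ for some $v$, and $z=\exp_x(sv)$ is the desired point.
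\end{proof}

\begin{proposition}\label{prop.count}
Let $f\colon\S^n\to\S^n$ be $L$-Lipschitz.
Assume that the good points are dense and that $\vol(f^{-1}(E))=\vol(E)$ for all Borel sets $E$.

Then all $x,x'\in\S^n$ satisfy
\begin{equation}\label{eq.lower}
\dist(x,x')\le 2(L+1)^n\dist(f(x),f(x')).
\end{equation}
If $L=1$, then $f$ preserves distances.
\end{proposition}

\begin{proof}
By continuity, it is enough to prove \eqref{eq.lower} for distinct good points.
Put $r=\dist(f(x),f(x'))>0$ and $k=\lceil\dist(x,x')/(2r)\rceil$.
Lemma~\ref{lem.spheres} provides points $z_0,\dots,z_{k-1}$ with
\[
\dist(x,z_j)=2jr\qquad\text{and}\qquad\dist(f(x),f(z_j))\le r.
\]
The balls $\Ball_r(z_j)$ are pairwise disjoint by the first condition.
By the second, they all lie in the preimage of $\Ball_{(L+1)r}(f(x))$.
Hence
\[
k\,V(r)\le V((L+1)r)\le(L+1)^n\,V(r),
\]
and so $\dist(x,x')\le2rk\le2(L+1)^nr$.

Now let $L=1$ and suppose that $\dist(f(x),f(x'))<s<\dist(x,x')$ for some $x$, $x'$ and $s$.
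Then the open set $f^{-1}(\Ball_s(f(x)))$ contains $\Ball_s(x)$ as well as a neighborhood of $x'$ disjoint from $\Ball_s(x)$.
This is impossible because its volume is $V(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.Ricci}]
Surjectivity, the area formula, the bound on the Jacobian, and volume comparison give, in this order,
\[
\vol(\S^n)\le\int_{\S^n}\#f^{-1}(y)\dV(y)=\int_M\lvert\det(\dd f)\rvert\dV\le\vol(M)\le\vol(\S^n).
\]
Equality must hold throughout.
Thus $M$ is isometric to $\S^n$, and we identify the two.
Moreover, $\lvert\det(\dd f)\rvert=1$ almost everywhere and $\#f^{-1}(y)=1$ for almost all $y$.
The area formula now reads $\vol(f^{-1}(E))=\vol(E)$.
In particular, null sets have null preimages, so almost every point of $M$ is good and Proposition~\ref{prop.count} applies.
By \eqref{eq.lower}, the surjection $f$ is injective and has a Lipschitz inverse.
If $f$ is $1$-Lipschitz, it preserves distances and is therefore an isometry.
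\end{proof}

\begin{remark}
Theorem~\ref{thm.Ricci} specifies no constant, but Lemma~\ref{lem.spheres} also recovers the bound $L^{n-1}$ for $f^{-1}$ found in \cite{BZ} if, as there, one uses tubes instead of balls.
Let $x,x',\gamma$ be as in the lemma and let $\omega$ be the volume of the unit ball in $\R^{n-1}$.
The set $U_\sigma=f^{-1}(\Ball_{L\sigma}(\gamma))$ has volume $(\omega+o(1))(L\sigma)^{n-1}\dist(f(x),f(x'))$ as $\sigma\to0$.
For $0<s<\dist(x,x')$ it contains an intrinsic $\sigma$-ball of the hypersurface $\partial\Ball_s(x)$, whose area is $(\omega+o(1))\sigma^{n-1}$.
Integrating over $s$, dividing by $\omega\sigma^{n-1}$, and applying Fatou's lemma, we get $\dist(x,x')\le L^{n-1}\dist(f(x),f(x'))$.
This extends to all pairs of points by density.
\end{remark}

\section{Proof of Theorem~\ref{thm.scal}}

Throughout this section, $M$, $N$ and $S_0$ are as in the theorem.
The first lemma produces necks of arbitrary length whose width is bounded from below.

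\begin{lemma}\label{lem.neck}
There are a constant $\delta>0$ and a closed ball $B\subset M$ with center $p$ and polar coordinates $B\setminus\{p\}\cong[0,\infty)\times\S^{n-1}$ for which the following holds.

For every $l>0$, some metric $g_M$ on $M$ satisfies $\scal_{g_M}\ge S_0$ everywhere and $g_M\ge\delta^2(\dd t^2+\gstd)$ on $[0,l]\times\S^{n-1}$.
\end{lemma}

\begin{proof}
Fix a metric $g$ with $\scal_g>0$ and a point $p\in M$.
Write $r=\dist_g(p,\cdot)$ and $\Delta=\operatorname{div}\operatorname{grad}$.
Since $\Delta(r^2)=2n$ at $p$, we can choose a closed normal ball $B=\{r\le r_0\}$ on which
\[
\Delta(r^2)\ge2n-\tfrac12\qquad\text{and}\qquad g\ge\tfrac12(\dd r^2+r^2\gstd).
\]
Let $\rho$ be a smooth function on $M$ which equals $r^2$ on $B$ and is positive away from $p$.
Put $q=\frac{n+2}{n-2}$ and, for $\tau>0$,
\[
w=(\rho+\tau)^{-\frac{n-2}{4}}.
\]
The chain rule gives
\[
-\tfrac{4(n-1)}{n-2}\,\Delta w=(n-1)\,w^q\Big(\Delta\rho-\frac{n+2}{4}\cdot\frac{\lvert\dd\rho\rvert^2}{\rho+\tau}\Big).
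\]
On $B$ we have $\lvert\dd\rho\rvert^2=4\rho$, so the last factor is at least $n-\frac52\ge\frac12$ and the right hand side is at least $w^q$.
Outside $B$, both $w$ and the last factor are bounded uniformly in $\tau$.
Consequently, there is a constant $A>0$, independent of $\tau$, such that
\[
-\tfrac{4(n-1)}{n-2}\,\Delta w+A\,\scal_g\ge w^q+1\qquad\text{on all of }M.
\]
Consider $g_\tau=(w+A)^{4/(n-2)}g$.
By the transformation law for scalar curvature \cite[1.161]{Be} and the inequality $w+A\le(1+A)\max\{1,w\}$,
\[
\scal_{g_\tau}=\frac{-\frac{4(n-1)}{n-2}\Delta w+(w+A)\,\scal_g}{(w+A)^q}\ge\frac{w^q+1}{(w+A)^q}\ge(1+A)^{-q}.
\]

We define the coordinate $t\in[0,\infty)$ on $B\setminus\{p\}$ by $r=r_0e^{-t}$.
Given $l$, take $\tau=r_0^2e^{-2l}$.
For $t\le l$ we then have $\tau\le r^2$ and hence
\[
g_\tau\ge\frac{g}{r^2+\tau}\ge\frac{\dd r^2+r^2\gstd}{4r^2}=\tfrac14(\dd t^2+\gstd).
\]
It remains to put $g_M=4\delta^2g_\tau$, where $4\delta^2=(1+A)^{-q}/S_0$ does not depend on $l$.
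\end{proof}

\begin{lemma}\label{lem.sweep}
For every $\eta>0$ there are $l>0$ and a smooth surjection $F\colon[0,\infty)\times\S^{n-1}\to N$ which is constant near $t=0$, is constant for $t\ge l$, and satisfies $\lvert\dd F\rvert\le\eta$ in the operator norm given by $\dd t^2+\gstd$ and $g_N$.
\end{lemma}

\begin{proof}
By compactness, $N$ is covered by the images of finitely many smooth maps $\varphi_1,\dots,\varphi_k\colon\Disk^n\to N$ on the closed unit ball with $\lvert\dd\varphi_j\rvert\le\eta/2$, for instance rescaled exponential maps.
Choose a smooth surjection $\beta\colon[0,1]\to[0,1]$ which vanishes near $0$ and $1$.
The homotopy $(t,\theta)\mapsto\varphi_j(\beta(t)\theta)$ of maps $\S^{n-1}\to N$ sweeps out $\varphi_j(\Disk^n)$, and it begins and ends at the constant map $\varphi_j(0)$.

We run these homotopies one after the other.
Between two of them we move the constant map along a smooth path from $\varphi_j(0)$ to $\varphi_{j+1}(0)$ which is stationary near its ends, and after the last one we stay at $\varphi_k(0)$.
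The result is a smooth surjection $F_0\colon[0,\infty)\times\S^{n-1}\to N$ with $\lvert\dd_\theta F_0\rvert\le\eta/2$ which is constant near $t=0$ and for large $t$.
In particular, $\partial_tF_0$ is bounded.
For large $\Lambda$, the map $F(t,\theta)=F_0(t/\Lambda,\theta)$ therefore satisfies $\lvert\partial_tF\rvert\le\eta/2$ and has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.scal}]
Take $\delta$, $B$ and $p$ from Lemma~\ref{lem.neck}, then $l$ and $F$ from Lemma~\ref{lem.sweep} with $\eta=\eps\delta$, and finally the metric $g_M$ which Lemma~\ref{lem.neck} provides for this $l$.
Viewed as a map on $B\setminus\{p\}$, $F$ is constant near $\partial B$ and constant near $p$.
Extending it by these two constants yields a smooth surjection $f\colon M\to N$.
With respect to $g_M$ we have $\lvert\dd f\rvert\le\eta/\delta=\eps$ on $[0,l]\times\S^{n-1}$, and $\dd f=0$ elsewhere.
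Hence $f$ is $\eps$-Lipschitz.
\end{proof}

\end{document}
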